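\documentclass[conference]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\poly}{\mathbf{poly}}
\newcommand{\coRP}{\mathbf{coRP}}
\newcommand{\PP}{\mathbf{PP}}
\newcommand{\EqAlg}{\ensuremath{\mathsf{EqAlg}}}
\newcommand{\DegSLP}{\ensuremath{\mathsf{DegSLP}}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\begin{document}

\title{An Elementary Reduction from Zeroness\\ of Algebraic Series to Degree Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
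Balaji, Clemente, Nosan, Shirmohammadi and Worrell proved that zeroness of a multivariate algebraic series, given by a proper system of polynomial equations, reduces in polynomial time to testing the degree of an arithmetic circuit. The problem therefore lies in $\coRP^{\PP}$. Their proof uses Hensel's Lemma, determinant circuits, division elimination, and quantitative quantifier elimination over a real closed field of Puiseux series. We give a short proof of the same theorem that uses none of these. The series is approximated by repeatedly squaring affine maps, and its order of vanishing is bounded by a dimension count followed by a comparison of coefficients.
\end{abstract}

\section{Introduction}

This paper is about recognising when a power series defined by polynomial equations is zero. Take, for instance, the system
\[
y_1=x(y_2-x-xy_3),\quad y_2=x+y_2^2,\quad y_3=x(1+y_3)^2 .
\]
It has exactly one solution in power series without constant term. If $C(x)$ denotes the Catalan series, then this solution has $y_2=xC(x)$ and $y_3=C(x)-1$, so that $y_1=0$. The equations alone do not force $y_1=0$, since the second one also has the root $1-xC(x)$. A zeroness test must therefore keep track of the intended solution.

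The general problem is called \EqAlg. Its input is a \emph{proper} system of polynomial equations over several commuting indeterminates, and the question is whether the first component $A_1$ of the distinguished solution is zero. Multiplicity equivalence of unary context-free grammars is a special case. The main result of Balaji et al.~\cite{BCNSW} relates \EqAlg{} to the problem \DegSLP, which asks whether the polynomial computed by an arithmetic circuit has degree at most a given number.

\begin{restatable}[{\cite[Theorem 2]{BCNSW}}]{theorem}{thmMain}\label{thm:main}
There is a polynomial-time many-one reduction from \EqAlg{} to \DegSLP. Consequently \EqAlg{} belongs to $\coRP^{\PP}$.
\end{restatable}

Our contribution is a simpler proof. We keep the outline of~\cite{BCNSW}, which rests on two facts, and we prove both by more elementary means.

The first fact is that a small circuit can reproduce $A_1$ up to an exponentially large degree. In~\cite{BCNSW} a multivariate Hensel Lemma supplies rational approximations. These are computed with determinant circuits and then made polynomial by eliminating divisions. We replace the system by its affine approximation and iterate that map exponentially many times, which is cheap by repeated squaring. Nothing has to be inverted (Section~\ref{sec:approx}).

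The second fact is that a nonzero $A_1$ has a term of at most exponential degree. In~\cite{BCNSW} the series is split into two series defined over $\N$. Each is characterised as a least non-negative solution in an ordered field of Puiseux series, and degree bounds for real quantifier elimination are applied to an $\exists^*\forall^*$ formula. We instead count dimensions to find a polynomial identity, substitute into it the solution of a second proper system, and read off one coefficient (Section~\ref{sec:eqalg}).

The reduction is proved here from first principles. For the final sentence of Theorem~\ref{thm:main} we use, as does~\cite{BCNSW}, the known upper bound for \DegSLP.

\subsection{Related Work}

The proof of the second fact adapts a method of Wooley~\cite{Wooley}, who bounded the number of non-singular solutions of a system of congruences. He combined an algebraic dependence, of the kind studied by Perron (see~\cite{Ploski}), with a perturbation of the equations. Bafna, Sudan, Velusamy and Xiang~\cite{BSVX} give an exposition over $\mathbb F[t]$, and theirs is the closest argument to ours that we know. Extracting a lowest coefficient in a perturbation parameter is also familiar from Canny's generalised characteristic polynomial~\cite{Canny}. Two things make the method particularly short in our setting. A crude count is enough, and perturbing by fresh indeterminates leaves the system proper, so that no separate lifting lemma is needed.

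The iteration in Section~\ref{sec:approx} is a truncated form of Newton's method. Solving the linearised system by iteration, in place of inverting a matrix, underlies the work of Esparza, Kiefer and Luttenberger~\cite{EKL} on semirings. Pivoteau, Salvy and Soria~\cite{PSS} give division-free truncated Newton iterations for combinatorial systems. The last step of the reduction, which converts order into degree by reversing a polynomial, is the one used in~\cite{BCNSW}. Bl\"aser, D\"orfler and Jindal~\cite{BDJ} spell it out for univariate circuits.

Before~\cite{BCNSW}, \EqAlg{} had been reduced to the existential theory of the reals~\cite{FJKW}. Recent preprints~\cite{Meiburg,OpenAI} place that theory in the counting hierarchy, at the fourth level in the case of~\cite{Meiburg}. This gives another route to membership of \EqAlg{} in the hierarchy, but it yields neither the reduction to \DegSLP{} nor the bound $\coRP^{\PP}$.

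\section{Background}

\subsection{Arithmetic Circuits}

Fix commuting indeterminates $X=(x_1,\ldots,x_k)$, where $k\geq1$. For $\vec v\in\N^k$ put $X^{\vec v}=x_1^{v_1}\cdots x_k^{v_k}$ and $|\vec v|=v_1+\cdots+v_k$. We write $\deg$ for total degree, with $\deg 0=-\infty$.

A \emph{circuit} computes polynomials in $\Z[X]$ from the inputs $0,1,x_1,\ldots,x_k$ by binary gates $+,-,\times$. An instance of \DegSLP{} consists of a circuit for a polynomial $f$ and a positive integer $b$ in binary, and asks whether $\deg f\leq b$. Kayal and Saha~\cite[Theorem 1.5]{KS} proved that $\DegSLP\in\coRP^{\PP}$. This class is closed under polynomial-time many-one reductions.

\subsection{Power Series and Proper Systems}

The \emph{order} $\ord f$ of a series $f\in\Z[[X]]$ is the least total degree of a monomial occurring in $f$, with $\ord 0=\infty$. The order of a vector or matrix is the least order of an entry. Thus the order of a product is at least the sum of the orders of its factors. We write $f\equiv_r g$ for $\ord(f-g)\geq r$. A series, vector or matrix of order at least $1$ is \emph{quasiregular}.

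Let $Y=(y_1,\ldots,y_\ell)$ and $P=(P_1,\ldots,P_\ell)\in\Z[X,Y]^\ell$. We usually omit the argument $X$, and we write $P'$ for the matrix $(\partial P_i/\partial y_j)_{i,j}$. The system $Y=P(Y)$ is \emph{proper} if, in each $P_i\in\Z[X][Y]$, the coefficients of $1,y_1,\ldots,y_\ell$ are quasiregular. Equivalently, $P$ and $P'$ vanish at $X=0$, $Y=0$. In that case $P(\vec a)$ and $P'(\vec a)$ are quasiregular whenever $\vec a\in\Z[[X]]^\ell$ is.

Expanding $P$ around $\vec a$ in powers of $\vec b-\vec a$ shows that
\begin{equation}\label{eq:taylor}
\vec b\equiv_r\vec a
\quad\Longrightarrow\quad
P(\vec b)\equiv_{2r}P(\vec a)+P'(\vec a)(\vec b-\vec a),
\end{equation}
because each omitted term contains two entries of $\vec b-\vec a$ as factors. This gives the following classical fact~\cite[Section IV.1]{SS}.

\begin{lemma}\label{lem:unique}
A proper system has exactly one quasiregular solution.
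\end{lemma}
\begin{proof}
Let $\vec a,\vec b$ be quasiregular with $\vec b\equiv_r\vec a$, where $r\geq1$. Since $P'(\vec a)$ is quasiregular, \eqref{eq:taylor} gives $P(\vec b)\equiv_{r+1}P(\vec a)$. Hence $\vec0,P(\vec0),P(P(\vec0)),\ldots$ converges coefficientwise to a quasiregular solution, and any two quasiregular solutions agree to every order.
\end{proof}

We call it the \emph{strong solution} and denote it by $\vec A=(A_1,\ldots,A_\ell)$. The problem \EqAlg{} asks, for a given proper system, whether $A_1=0$. The $P_i$ are listed monomial by monomial, with coefficients and exponents in binary.

From now on we fix a proper system of size $s\geq k,\ell$, and we put $d=\max(1,\deg P_1,\ldots,\deg P_\ell)$, where degrees are taken in $X$ and $Y$ together. Then $d=2^{O(s)}$. Using repeated squaring, circuits for all entries of $P$ and $P'$ can be built in time $\poly(s)$.

\section{Polynomial Approximation\\ of the Strong Solution}\label{sec:approx}

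One application of $P$ gains one order of precision, so exponential precision may take exponentially many applications. An affine map, however, can be applied that often by a small circuit.

\begin{proposition}\label{prop:approx}
Given the system and $m\in\N$, one can build in time $\poly(s,m)$ a circuit computing a vector $\vec a_m\in\Z[X]^\ell$ with $\vec a_m\equiv_{2^m}\vec A$.
\end{proposition}
\begin{proof}
Take $\vec a_0=\vec0$. Suppose that $\vec a_j\equiv_r\vec A$, where $r=2^j$. Then $\vec a_j$ is quasiregular, and hence so is $M:=P'(\vec a_j)$. Define
\[
L(Y):=P(\vec a_j)+M(Y-\vec a_j),\qquad \vec a_{j+1}:=L^r(\vec a_j),
\]
where $L^r$ is the $r$-fold composite of $L$. By~\eqref{eq:taylor} we have $L(\vec A)\equiv_{2r}P(\vec A)=\vec A$. As $L$ preserves $\equiv_{2r}$, it follows that $L^r(\vec A)\equiv_{2r}\vec A$. Therefore
\[
\vec a_{j+1}-\vec A\;\equiv_{2r}\;L^r(\vec a_j)-L^r(\vec A)\;=\;M^r(\vec a_j-\vec A).
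\]
Both $M^r$ and $\vec a_j-\vec A$ have order at least $r$, so $\vec a_{j+1}\equiv_{2r}\vec A$.

Given gates for $\vec a_j$, we compute $M$ and $\vec c:=P(\vec a_j)-M\vec a_j$ with $\poly(s)$ further gates. The pair $(M,\vec c)$ represents $L(Y)=MY+\vec c$, and $(M^2,M\vec c+\vec c)$ represents $L\circ L$. After $j$ such squarings, of $O(\ell^3)$ gates each, we have the pair representing $L^r$, which we apply to $\vec a_j$. Each of the $m$ rounds thus adds $\poly(s,m)$ gates.
\end{proof}

\section{Complexity of \texorpdfstring{\EqAlg}{EqAlg}}\label{sec:eqalg}

We now determine how much precision is needed. The bound comes from an \emph{annihilating polynomial} of $A_1$, that is, a nonzero $R\in\Z[X,y]$ with $R(X,A_1)=0$. Only its degree matters, and the reduction never computes it.

\subsection{A Dimension Count}

\begin{lemma}\label{lem:count}
Let $g_0,\ldots,g_n$ be integer polynomials in $n$ variables, of degree at most $d$, and let $N=((n+1)d)^n$. Then $Q(g_0,\ldots,g_n)=0$ for some nonzero integer polynomial $Q$ of degree at most $N$ in each variable.
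\end{lemma}
\begin{proof}
There are $(N+1)^{n+1}$ exponent vectors $\vec e\in\{0,\ldots,N\}^{n+1}$. The corresponding products $g_0^{e_0}\cdots g_n^{e_n}$ have degree at most $(n+1)dN$, so they lie in a $\Q$-vector space of dimension at most
\[
\bigl((n+1)dN+1\bigr)^n\leq N(N+1)^n<(N+1)^{n+1}.
\]
Take a nontrivial linear relation among them and clear denominators.
\end{proof}

\subsection{An Annihilating Polynomial and a Bound on the Order}

For our fixed system, put
\[
n:=k+\ell,\qquad N:=((n+1)d)^n,\qquad D:=kN .
\]

\begin{proposition}\label{prop:annihilator}
The series $A_1$ has an annihilating polynomial of degree at most $N$ in each variable.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:count} to the $n+1$ polynomials
\[
x_1,\ldots,x_k,\quad y_1-P_1,\ldots,y_\ell-P_\ell,\quad y_1
\]
in the $n$ variables $X,Y$. With fresh indeterminates $Z=(z_1,\ldots,z_\ell)$ and $y$, we obtain a nonzero polynomial $Q(X,Z,y)=\sum_{\vec v}Z^{\vec v}Q_{\vec v}(X,y)$, of degree at most $N$ in each variable, such that
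\begin{equation}\label{eq:identity}
Q\bigl(X,\;Y-P(Y),\;y_1\bigr)=0\quad\text{in }\Z[X,Y].
\end{equation}

The system $Y=Z+P(Y)$ is proper over the indeterminates $X,Z$. Let $\vec B\in\Z[[X,Z]]^\ell$ be its strong solution. Setting $Z=0$ turns $\vec B$ into a quasiregular solution of the original system, so $\vec B(X,0)=\vec A$ by Lemma~\ref{lem:unique}. Since $\vec B-P(\vec B)=Z$, substituting $\vec B$ for $Y$ in~\eqref{eq:identity} gives
\begin{equation}\label{eq:substituted}
\sum_{\vec v}Z^{\vec v}\,Q_{\vec v}\bigl(X,B_1(X,Z)\bigr)=0 .
\end{equation}
Choose $\vec w$ with $Q_{\vec w}\neq0$ and $|\vec w|$ minimal, and regard~\eqref{eq:substituted} as a series in $Z$ over $\Z[[X]]$. The summand indexed by $\vec v$ can contribute to the coefficient of $Z^{\vec w}$ only if $Z^{\vec v}$ divides $Z^{\vec w}$. By minimality, only $\vec v=\vec w$ contributes. That coefficient is therefore $Q_{\vec w}(X,B_1(X,0))=Q_{\vec w}(X,A_1)$, and it is zero.
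\end{proof}

\begin{corollary}\label{cor:order}
If $A_1\neq0$ then $\ord A_1\leq D$.
\end{corollary}
\begin{proof}
Write the annihilating polynomial as $y^e\bigl(c(X)-y\,T(X,y)\bigr)$ with $c\neq0$. Since $\Z[[X]]$ is an integral domain and $A_1\neq0$, we get $c=A_1\,T(X,A_1)$. Hence $\ord A_1\leq\ord c\leq\deg c\leq kN$.
\end{proof}

The following example is not needed for the proof, but it explains the role of $Z$. It exhibits the obstacle to plain elimination that is pointed out in~\cite{Panholzer,BCNSW}.

\begin{example}
The proper system $y_1=x-xy_2+y_1y_2$, $y_2=y_2^2$ has strong solution $(x,0)$. It is also solved by $y_2=1$ with $y_1$ arbitrary, so eliminating $y_2$ gives no equation for $y_1$. Here~\eqref{eq:identity} holds with
\[
Q=z_2(y-x)^2-z_1(y-x)+z_1^2 .
\]
Substituting the strong solution into~\eqref{eq:identity} tells us nothing, because $Q(x,0,0,y)$ is the zero polynomial. The coefficients of $z_1$ and of $z_2$, on the other hand, both annihilate $A_1=x$.
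\end{example}

\subsection{Completing the Reduction}

\thmMain*
\begin{proof}
Compute $D$ in binary and let $m$ be its bit length. Then $2^m>D$ and $m=O(s^2)$. Proposition~\ref{prop:approx} provides, in polynomial time, a circuit for a polynomial $g$ with $g\equiv_{D+1}A_1$. By Corollary~\ref{cor:order},
\begin{equation}\label{eq:test}
A_1=0\quad\Longleftrightarrow\quad\ord g>D .
\end{equation}

To express this as a condition on a degree, evaluate the circuit at $(1/x_1,\ldots,1/x_k)$, keeping a numerator and a denominator for each gate. An input $x_i$ becomes the pair $(1,x_i)$, and a constant $c$ becomes $(c,1)$. A gate whose arguments have become $(p_1,q_1)$ and $(p_2,q_2)$ becomes
\[
(p_1q_2\pm p_2q_1,\;q_1q_2)\qquad\text{or}\qquad(p_1p_2,\;q_1q_2),
\]
according as its operation is $\pm$ or $\times$. This multiplies the size by a constant and yields a division-free circuit for
\[
p=q\cdot g(1/x_1,\ldots,1/x_k),
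\]
where the final denominator $q$ is a monomial. We compute $\delta:=\deg q$ in binary with one addition per gate. The largest degree computed so far at most doubles at each gate, so this takes polynomial time.

The monomials $X^{\vec v}$ of $g$ correspond bijectively to the monomials $q/X^{\vec v}$ of $p$. Hence $\deg p=\delta-\ord g$, also when $g=0$. Now~\eqref{eq:test} reads
\[
A_1=0\quad\Longleftrightarrow\quad\deg\bigl(x_1^{D+2}\,p\bigr)\leq\delta+1 .
\]
The threshold $\delta+1$ is positive, and $x_1^{D+2}$ costs $O(m)$ gates by repeated squaring. The right-hand side is thus the required instance of \DegSLP. Membership in $\coRP^{\PP}$ follows from~\cite{KS}.
\end{proof}

\section{Discussion}

We chose Lemma~\ref{lem:count} for its short proof. If a sharp bound is wanted, one can use Perron's theorem~\cite[Theorem 1.1]{Ploski} in its place. That theorem states that $n+1$ polynomials in $n$ variables over a field, of positive degrees $d_0,\ldots,d_n$, satisfy a nonzero relation of weighted degree at most $d_0\cdots d_n$, where the $i$-th variable has weight $d_i$. In Proposition~\ref{prop:annihilator}, the polynomials $x_i$ and $y_1$ have degree $1$, and by properness each $y_i-P_i$ has degree between $1$ and $d$. The same argument then gives an annihilating polynomial of total degree at most $d^\ell$, in place of the bound $d^{O(\ell^2)}$ of~\cite{BCNSW}. It also gives $\ord A_1\leq d^\ell$ whenever $A_1\neq0$. For $d\geq2$ this is attained by the system $y_1=y_2^d,\ldots,y_{\ell-1}=y_\ell^d$, $y_\ell=x_1^d$.

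The upper bounds of~\cite{BCNSW} for computing a coefficient and for deciding finiteness of the support draw on the same two facts, so Propositions~\ref{prop:approx} and~\ref{prop:annihilator} can be substituted there too. Our argument does not settle the question, raised in that paper, of whether \EqAlg{} reduces to polynomial identity testing.

\end{document}
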